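# A short proof that higher Dirac structures are the Lagrangian $Q$-submanifolds of $T^*[k]A[1]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cueca proved that, for a Lie algebroid $A$ and $k\ge 3$, the Lagrangian $Q$-submanifolds of $T^*[k]A[1]$ correspond to higher Dirac structures in $A\oplus\wedge^{k-1}A^*$. We give a short proof from the definitions, for arbitrary twist and support. One bracket with the Euler vector field shows that every Lagrangian submanifold is a conormal bundle translated by a $k$-form. This replaces the classifications of submanifolds and of coisotropic submanifolds used in the original proof.

## 1. Introduction

**Known results.** Roytenberg [7] and Ševera [8] identified Courant algebroids with symplectic $Q$-manifolds of degree 2. Dirac structures with support then correspond to Lagrangian $Q$-submanifolds; see also [1].

Cueca [3, Theorem 4.8] established the analogous correspondence for $T^*[k]A[1]$ with $k\ge3$. He also described both sides by a subbundle of $A$ carrying a $k$-form [3, Corollaries 3.7, 3.8, 4.9]. The resulting structures include the regular Nambu–Dirac structures of Hagiwara [6] and those of Wade [10]. All references to [3] are to the 2019 arXiv version.

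The only proof I know of is the one in [3], to which the later paper [4] refers. It describes graded manifolds by algebra bundles, a theory since published in [2]. It then classifies all submanifolds and all coisotropic submanifolds of $T^*[k]A[1]$, and specializes to the Lagrangian ones.

**What is new.** Section 3 proves all four of these statements without using any result of [2] or [3]. The new argument is Step 2. The Euler vector field of $A[1]$ is a function on $T^*[k]A[1]$, and its restriction to any Lagrangian submanifold is $-k$ times a generating function for that submanifold.

The same argument applies to $T^*[k]\mathcal X$ for every $\mathbb N$-graded manifold $\mathcal X$ of degree less than $k/2$ (Section 4). It also bypasses an intermediate statement of [3] that needs correction (Section 5).

**Borrowed ideas.**

- Generating a Lagrangian submanifold by a function on a submanifold is classical [9].
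- The use of Euler vector fields to produce primitives in positive degree comes from [7]. It is applied to Lagrangian graphs in [4].
- Conormal bundles and the gauge transformations $\tau_B$ appear in [3], the latter following [5].
- The linear algebra in Step 3 and the bracket computations in Step 4 are essentially those of [3]. They are included in full.

## 2. Definitions and statement

Fix a Lie algebroid $A\to M$ with anchor $\rho$ and differential $d$, an integer $k\ge3$, and $H\in\Gamma(\wedge^{k+1}A^*)$ with $dH=0$. Put $n=\dim M+\operatorname{rk}A$. As in [3], submanifolds are closed and embedded.

### The graded side

Let $\mathcal O$ be the sheaf of sections of $\wedge^\bullet A^*$, that is, of functions on $A[1]$. Let $\mathfrak X$ be the sheaf of graded derivations of $\mathcal O$. The functions on $T^*[k]A[1]$ are
$$\mathcal C=\operatorname{Sym}_{\mathcal O}\mathfrak X=\mathcal O\oplus\mathfrak X\oplus\cdots,$$
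where a derivation of degree $r$ counts as a function of degree $r+k$. The Poisson bracket has degree $-k$. It is determined by
$$\{f,g\}=0,\qquad \{X,f\}=Xf,\qquad \{X,Y\}=[X,Y]\qquad(f,g\in\mathcal O,\ X,Y\in\mathfrak X),$$
the Leibniz rule, and $\{F,G\}=-(-1)^{(|F|-k)(|G|-k)}\{G,F\}$. Put
$$\Theta=d+H\in\mathcal C^{k+1},\qquad Q=\{\Theta,\cdot\}.$$

A chart $z^1,\dots,z^n$ of $A[1]$ has coordinates of degrees $0$ and $1$. Adding the momenta $\partial_{z^i}$, of degrees $k$ and $k-1$, gives a chart of $T^*[k]A[1]$. Since $k-1>1$ and $2(k-1)>k$,
$$\mathcal C^{\le1}\subset\mathcal O,\qquad \mathcal C^{\le k}\subset\mathcal O\oplus\mathfrak X.\tag{1}$$

The *body* of a sheaf of homogeneous ideals $\mathcal I\subset\mathcal C$ is the zero set $N\subset M$ of $\mathcal I^0$. We call $\mathcal I$ a *submanifold* if, near each point of $N$, it is generated by some of the $2n$ homogeneous coordinates of a chart. It is *Lagrangian* if there are $n$ such generators and $\{\mathcal I,\mathcal I\}\subset\mathcal I$. It is a *$Q$-submanifold* if $Q\mathcal I\subset\mathcal I$.

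### The classical side

Let $V=A\oplus\wedge^{k-1}A^*$. Identifying a section $a$ of $A$ with the contraction $i_a$ identifies the sections of $V$ with $\mathcal C^{k-1}$. The pairing and bracket on $V$ are
$$\langle a+\omega,b+\eta\rangle=i_a\eta+i_b\omega,$$
$$[\![a+\omega,b+\eta]\!]=[a,b]+\mathcal L_a\eta-i_bd\omega-i_bi_aH.$$

Let $L\subset V|_N$ be a subbundle over a submanifold $N$. Write $E$ for its projection to $A|_N$, and $E^\circ$ for the annihilator of $E$. Write $\Gamma_L$ for the sheaf of sections of $V$ that take values in $L$ along $N$. Following [3], $L$ is a *higher Dirac structure* if:

- **(L1)** $E$ is a subbundle;
- **(L2)** $L\cap\wedge^{k-1}A^*|_N=E^\circ\wedge(\wedge^{k-2}A^*|_N)$;
- **(L3)** $\langle L,L\rangle\subset E^\circ\wedge(\wedge^{k-3}A^*|_N)$;
- **(L4)** $\rho(E)\subset TN$ and $[\![\Gamma_L,\Gamma_L]\!]\subset\Gamma_L$.

A subbundle $j:E\hookrightarrow A$ over $N$ is a *Lie subalgebroid* if $\rho(E)\subset TN$ and the sections of $A$ with values in $E$ along $N$ are closed under the bracket. The Koszul formula for $d$ then gives $j^*d=d_Ej^*$.

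**Theorem (Cueca).** *There are bijections between:*

- *Lagrangian submanifolds $\mathcal I$ of $T^*[k]A[1]$ with body $N$;*
- *pairs $(E,\Omega)$, where $j:E\hookrightarrow A$ is a subbundle over $N$ and $\Omega\in\Gamma(\wedge^kE^*)$;*
- *subbundles $L\subset V|_N$ satisfying (L1)–(L3).*

*They are characterized by $\mathcal I^{k-1}=\Gamma_L$ and*
$$L=\{e+\omega:\ e\in E,\ j^*\omega=i_e\Omega\}.\tag{2}$$
*For corresponding objects, the following are equivalent:*

- *(a) $\mathcal I$ is a $Q$-submanifold;*
- *(b) $L$ is a higher Dirac structure;*
- *(c) $E$ is a Lie subalgebroid and $d_E\Omega=j^*H$.*

## 3. Proof

Let $\varepsilon\in\mathfrak X$ be the Euler derivation, $\varepsilon f=|f|f$. As an element of $\mathcal C$ it has degree $k$.

Given a subbundle $j:E\hookrightarrow A$, put $\mathcal J=\ker j^*\subset\mathcal O$. Call $X\in\mathfrak X$ *tangent* if $X\mathcal J\subset\mathcal J$. In particular, $\varepsilon$ is tangent. In an adapted chart $(u,v)$ of $A[1]$, where $\mathcal J=(v)$, the tangent derivations are the $\mathcal O$-linear combinations of the $\partial_u$ plus elements of $\mathcal J\mathfrak X$.

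### Step 1. Translated conormal bundles

For a $k$-form $B\in\mathcal O^k$, let $\mathcal I(E,B)$ be the ideal generated by $\mathcal J$ and all $X+XB$ with $X$ tangent. We claim that it is Lagrangian and that, for $X\in\mathfrak X$ and $f\in\mathcal O$,
$$X+f\in\mathcal I(E,B)\iff X\text{ is tangent and }f-XB\in\mathcal J.\tag{3}$$

For $B=0$ both claims are immediate, since $\mathcal I(E,0)$ is locally generated by the $n$ Poisson-commuting coordinates $v,\partial_u$.

In general, $\mathcal I(E,B)=\tau_B\mathcal I(E,0)$, where $\tau_B$ is the $\mathcal O$-algebra automorphism of $\mathcal C$ given by $X\mapsto X+XB$. It preserves the Poisson bracket, because
$$\{X+XB,f\}=Xf,\qquad\{X+XB,\,Y+YB\}=[X,Y]+[X,Y]B.$$
Both claims follow.

Tangent derivations preserve $\mathcal J$, so $\mathcal I(E,B)$ depends only on $E$ and $\Omega=j^*B$. Every $\Omega$ has such an extension $B$. Conversely, the ideal determines the pair. Indeed, by (3) it meets $\mathcal O$ in $\mathcal J$, and it contains $\varepsilon+f$ exactly when $j^*f=k\Omega$.

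We thus have an injective map from pairs to Lagrangian submanifolds, compatible with restriction to open subsets of $M$.

### Step 2. There are no other Lagrangian submanifolds

Let $\mathcal I$ be Lagrangian. By the injectivity just proved, pairs found locally agree on overlaps and glue. So we may work in a chart in which $\mathcal I$ is generated by $n$ coordinates.

*The subbundle.* By (1), the coordinates of degree at most $1$ form a chart of $A[1]$. Suppose $c$ of them are among the generators of $\mathcal I$. These cut out a subbundle $E\to N$ with $\dim N+\operatorname{rk}E=n-c$. Setting the coordinates of higher degree to zero shows that $\mathcal I\cap\mathcal O=\mathcal J$.

Again by (1), the other $n-c$ generators have the form $X_\alpha+f_\alpha$. Each $X_\alpha$ is tangent, since for $g\in\mathcal J$,
$$X_\alpha g=\{X_\alpha+f_\alpha,g\}\in\mathcal I\cap\mathcal O.$$
The $X_\alpha$ are linearly independent at each point. This is because coordinates have independent linear parts, while $f_\alpha$, a form of degree at least $2$, has no linear part.

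Modulo $\mathcal J\mathfrak X$, the $X_\alpha$ are therefore expressed in the $n-c$ derivations $\partial_u$ by a square matrix over $\mathcal O/\mathcal J$ with invertible degree-zero part. This matrix is block triangular by degree, so it is invertible. Hence
$$\{\text{tangent derivations}\}=\sum_\alpha\mathcal O X_\alpha+\mathcal J\mathfrak X.\tag{4}$$

*The form.* By (4), we can write $\varepsilon\equiv\sum g_\alpha X_\alpha \pmod{\mathcal J\mathfrak X}$, with every term of degree $k$. Define the $k$-form $B=\frac1k\sum g_\alpha f_\alpha$. Then
$$\varepsilon+kB\in\mathcal I.$$

If $X+f\in\mathcal C$ has degree $m$, then $\{\varepsilon,X\}=(m-k)X$, $\{\varepsilon,f\}=mf$ and $\{B,X\}=-XB$. Therefore
$$\boxed{\ \{\varepsilon+kB,\ X+f\}=(m-k)(X+f)+k\,(f-XB).\ }\tag{5}$$
Apply this to the generator $X_\alpha+f_\alpha$. The left side and the first term on the right lie in $\mathcal I$, so $f_\alpha-X_\alpha B\in\mathcal I\cap\mathcal O=\mathcal J$.

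Thus $\mathcal I$ is generated by $\mathcal J$ and the $X_\alpha+X_\alpha B$. By (4), $\mathcal I=\mathcal I(E,B)$.

### Step 3. The subbundle $L$

For $r\ge1$, the kernel of $j^*:\wedge^rA^*|_N\to\wedge^rE^*$ is $E^\circ\wedge(\wedge^{r-1}A^*|_N)$. So (L1) and (L2) say exactly that
$$L=\{e+\omega:\ e\in E,\ j^*\omega=\varphi(e)\}$$
for a unique subbundle $E$ and bundle map $\varphi:E\to\wedge^{k-1}E^*$.

Condition (L3) then reads $i_e\varphi(e')+i_{e'}\varphi(e)=0$. This says that $\Omega(e_1,\dots,e_k)=\varphi(e_1)(e_2,\dots,e_k)$ is alternating. Hence (2) is a bijection from pairs onto subbundles satisfying (L1)–(L3).

A contraction $i_a$ is tangent exactly when $a$ takes values in $E$ along $N$. So (3) in degree $k-1$ says that $\mathcal I(E,B)^{k-1}=\Gamma_L$. This proves the first half of the theorem.

### Step 4. Integrability

Let $\mathcal I=\mathcal I(E,B)$ and $\Omega=j^*B$.

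**(a) ⇒ (b).** For $s=a+\omega\in\mathcal C^{k-1}$ we have $Qs=\mathcal L_a+d\omega+i_aH$. Hence, for $g\in\mathcal C^0$ and $t=b+\eta\in\mathcal C^{k-1}$,
$$\{Qs,g\}=\rho(a)g,\qquad \{Qs,t\}=[a,b]+\mathcal L_a\eta-i_b(d\omega+i_aH)=[\![s,t]\!].$$
Suppose that $s,t\in\Gamma_L$ and $g|_N=0$. Then $Qs$, $t$ and $g$ lie in $\mathcal I$, so both brackets lie in $\mathcal I$. This is (L4).

**(b) ⇒ (c).** Let $a,b$ be sections of $A$ with values in $E$ along $N$. Then $a+i_aB$ and $b+i_bB$ lie in $\Gamma_L$. By Cartan's formulas,
$$[\![a+i_aB,\ b+i_bB]\!]=[a,b]+i_{[a,b]}B+i_bi_a(dB-H).$$
This section lies in $\Gamma_L$. So $[a,b]$ takes values in $E$ along $N$, and $j^*i_bi_a(dB-H)=0$. Since also $\rho(E)\subset TN$, the subbundle $E$ is a Lie subalgebroid, and $d_E\Omega=j^*dB=j^*H$.

**(c) ⇒ (a).** From $j^*d=d_Ej^*$ we see that $d$ is tangent and that $H-dB\in\mathcal J$. By (3), $\Theta=d+H\in\mathcal I$. Hence $Q\mathcal I\subset\{\mathcal I,\mathcal I\}\subset\mathcal I$. ∎

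## 4. The same argument for other graded manifolds

**Proposition.** *Let $\mathcal X$ be an $\mathbb N$-graded manifold with coordinates of degree at most $r$, and let $k>2r$. The Lagrangian submanifolds of $T^*[k]\mathcal X$ correspond bijectively to pairs $(\mathcal Y,\Omega)$, where $\mathcal Y\subset\mathcal X$ is a submanifold and $\Omega$ is a function of degree $k$ on $\mathcal Y$.*

*Let $q$ be a vector field of degree $1$ on $\mathcal X$, and $H$ a function of degree $k+1$ on $\mathcal X$. Then $\{q+H,\cdot\}$ preserves the ideal of this Lagrangian submanifold if and only if $q$ is tangent to $\mathcal Y$ and $q\Omega=H|_{\mathcal Y}$.*

*Proof.* Let $\mathcal O$ now denote the functions on $\mathcal X$, and $n$ its total dimension. Momenta have degrees between $k-r$ and $k$. Since $k-r>r$ and $2(k-r)>k$, we have $\mathcal C^{\le r}\subset\mathcal O$ and $\mathcal C^{\le k}\subset\mathcal O\oplus\mathfrak X$. Also, elements of $\mathcal O$ of degree greater than $r$ have no linear part.

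These are the only facts about degrees used in Steps 1 and 2. Those steps therefore apply with $\mathcal Y$ in place of $E[1]$ and "degree at most $r$" in place of "degree at most $1$". This gives the bijection.

Let $B$ extend $\Omega$. If $q$ is tangent and $H-qB\in\mathcal J$, then $q+H\in\mathcal I$ by (3), so $\{q+H,\mathcal I\}\subset\mathcal I$.

Conversely, assume this inclusion. Then $q\mathcal J=\{q+H,\mathcal J\}\subset\mathcal I\cap\mathcal O$, so $q$ is tangent and $q+qB\in\mathcal I$. By (5), $\mathcal I$ also contains
$$\{\varepsilon+kB,\ q+H\}=(q+qB)+(k+1)(H-qB).$$
Hence $H-qB\in\mathcal J$. ∎

The conclusion fails for $r=1$ and $k=2$. The graph of a bivector field of non-constant rank defines a Lagrangian submanifold of $T^*[2]T[1]M$ [1, Corollary 4.17], but its projection to $TM$ is not a subbundle.

## 5. Comparison with the original proof

| Ingredient in [3] | Replacement here |
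|---|---|
| Submanifolds described by algebra bundles (Proposition 2.5, quoted from [2]) | The definition of a submanifold |
| The algebra bundle of $T^*[k]A[1]$, via the Atiyah algebroid (Proposition 3.1) | The degree count (1) |
| Classification of all submanifolds by quadruples (Proposition 3.3) | Not needed |
| The Poisson bracket as six classical operations (Proposition 3.5) | The identity (5) |
| Classification of coisotropic submanifolds by quintuples, including a distribution and a flat partial connection (Theorem 3.6) | Not needed |
| Membership in a Lagrangian ideal tested by Hamiltonian vector fields (proof of Theorem 4.8) | The explicit test (3) |

The difficulty of the theorem lies in the generators of degree $k$, which $L$ does not record. One must show that they exist, that $L$ determines them, and that they impose no further integrability condition. Here these three points follow from $\tau_B$, from (5), and from $\Theta\in\mathcal I$, respectively.

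Avoiding the coisotropic classification has a further benefit: as stated in the arXiv version of [3], its data do not determine the submanifold. Take $M=\mathbb R$ with coordinate $x$, and let $A$ be trivial of rank $k$ with coframe $\xi^1,\dots,\xi^k$. The ideals
$$(\partial_x+\lambda\,\xi^1\cdots\xi^k),\qquad\lambda\in\mathbb R,$$
are pairwise distinct. Each is a coisotropic submanifold, being the image of $(\partial_x)$ under $\tau_B$ with $B=\lambda x\,\xi^1\cdots\xi^k$.

Yet the construction in [3, Theorem 3.6] assigns the same data to all of them. In the notation there, these are $N=M$, $D=0$, $L=0$, $\widehat F=TM$ and the trivial connection. I have not compared this statement with the journal version. Section 3 shows that the results about Lagrangian submanifolds are unaffected.
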